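\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\dB}{\underline{\Omega}}
\newcommand{\an}{{\mathrm{an}}}
\newcommand{\et}{{\text{\rm\'et}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\GrDR}{GrDR}
\DeclareMathOperator{\MHM}{MHM}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

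\begin{document}

\title[Frobenius Amplitude at a Single Prime]{Frobenius Amplitude at a Single Prime, and Vanishing for Hodge Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Akizuki-Kodaira-Nakano theorem for singular complete varieties, with its bound by Frobenius amplitude, is shown to need only one reduction mod $p$. The prime may be small and the reduction may be bad. The result holds for all mixed Hodge modules of geometric origin, and for all mixed Hodge modules when the reduction is general.
\end{abstract}

\maketitle

Let $X$ be a complete complex variety with Du Bois complexes $\dB_X^j$, and let $\F$ be a perfect complex on $X$. Arapura \cite{A2} proved that $H^i(X,\dB_X^j\otimes\F)=0$ for $i+j>\dim X+\phi(\F)$. Here $\phi(\F)$ bounds the Frobenius amplitudes of infinitely many mod $p$ reductions of $\F$. His proof rests on the Deligne-Illusie decomposition \cite{DI}, so it can only use a large prime at which a resolution of $X$ reduces well. We will show that any one reduction is enough. Let $\phi_{\min}(\F)$ be the least amplitude of a reduction of $\F$, taken over all primes and all proper models, however singular. Then
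$$H^i(X,\dB_X^j\otimes\F)=0\quad\text{for } i+j>\dim X+\phi_{\min}(\F).$$
This is a case of theorem \ref{thm:main}, which says that
$$H^i(X,Gr^F\DR(M)\otimes\F)=0\quad\text{for } i>\phi_{\min}(\F)$$
for every mixed Hodge module $M$ of geometric origin. For arbitrary mixed Hodge modules, the same theorem gives vanishing above the amplitude of any one sufficiently general reduction, and in particular above $\phi(\F)$.

The first two sections prove a vanishing theorem with $p$-torsion coefficients on the $p$-adic generic fibre of a model. It takes the place of the Deligne-Illusie decomposition, and nothing like Kodaira vanishing is needed on the special fibre. The idea of combining almost coherence of nearby cycles with the Frobenius of $\OO^+/p$ is due to Bhatt, who used it for ample line bundles; see \cite{B1}, \cite[\S 2]{LP}, and the account of his work with Lurie in \cite{B2}. A different $p$-adic proof of the classical theorem is in \cite[\S 4]{DLLZ}. The third section passes to Higgs complexes. At general primes we follow Arapura's treatment \cite{A3} of variations of Hodge structure on the complement of a normal crossing divisor. The last section extends the results to Hodge modules. The earlier vanishing theorems in terms of Frobenius amplitude that we know of, including the recent variants of Sun \cite{Su}, all obtain their characteristic zero statements from general reductions.

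We have not been able to treat nongeometric Hodge modules at an arbitrary prime. The obstacle is described at the end.

\section{$F$-amplitude}

Tensor products and pullbacks of complexes are always derived. Given a perfect complex $\cP$ on a scheme of characteristic $p$, let $\cP^{(e)}$ be its pullback under the $e$th power of the absolute Frobenius $Fr$. This operation commutes with all pullbacks and does not enlarge Tor-amplitude. If the scheme $X_0$ is proper over a field $k$, the {\em Frobenius amplitude} $\phi(\cP)$ is the least integer $q$ such that, for every coherent sheaf $\E$,
$$H^i(X_0,\E\otimes\cP^{(e)})=0\quad\text{for } i>q \text{ and } e\gg0 .$$

\begin{lemma}\label{lemma:phi}
The amplitude does not increase under pullback by a finite morphism. It is unchanged by an extension $k'/k$ of the ground field.
\end{lemma}

\begin{proof}
The first statement follows from the projection formula. Flat base change gives $\phi(\cP)\le\phi(\cP_{k'})$. It also gives the vanishing for $i>\phi(\cP)$ when the sheaf on $X_0\otimes k'$ has the form $\E\otimes k'$. Any coherent sheaf $\E'$ on $X_0\otimes k'$ is a quotient of one of these, because its direct image on $X_0$ is a union of coherent subsheaves. The kernel is again coherent. So the vanishing for all $\E'$ follows by descending induction on $i$. The induction can start because the cohomology vanishes above a degree independent of $\E'$ and $e$.
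\end{proof}

Now let $\F$ be a nonzero perfect complex on a complete complex variety $X$. A {\em model} of $(X,\F)$ consists of a finitely generated ring $A\subset\C$, a proper $A$-scheme, and a perfect complex on it, which give $(X,\F)$ after base change to $\C$. Nothing else is required, not even flatness. For $s\in\Spec A$, write $\F_s$ for the restriction to the fibre. We set
$$\phi_{\min}(\F)=\min\phi(\F_s),$$
where the minimum is over all models and all points $s$ of positive residue characteristic.

The invariant of \cite{A1}, which we call $\phi_{old}$, bounds $\phi(\F_s)$ for all closed points in a dense open subset of $\Spec A$. The invariant $\phi$ of \cite{A2} bounds it on a dense set of closed points, selected by a filter. Thus
$$\phi_{\min}(\F)\le\phi(\F)\le\phi_{old}(\F).$$
The complexes $\F_s^{(e)}$ need not lift to characteristic zero, so semicontinuity of cohomology does not reverse these inequalities (compare \cite[\S 1]{A1}). We do not decide here whether they can be strict. The advantage of $\phi_{\min}$ is that it can be bounded on one fibre. For example, $\phi_{\min}(\F)=0$ for a vector bundle as soon as a single $\F_s^{(e)}$ is an iterated extension of ample line bundles, or satisfies the regularity bound of \cite[\S 3]{A1}. The latter is a finite computation, which may be done in characteristic $2$.

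\section{Almost vanishing}

Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ with perfect residue field $k$, and let $C$ be the completion of $\bar K$. For rational $\epsilon>0$, let $p^\epsilon\in\OO_C$ be an element of valuation $\epsilon$, where $p$ has valuation $1$. A module is {\em almost zero} if it is killed by every $p^\epsilon$. If $Z$ is a scheme of finite type over a subfield of $C$, then $Z^\an$ denotes the associated adic space over $C$, and $\OO^+$ its integral structure sheaf. We need two known results. The first combines theorems 1.2.6, 1.3.1 and 1.4.1 of \cite{Z}, applied to the trivial bundle. The second is \cite[thm 3.13]{S2}.

\begin{thm}[Zavyalov]\label{thm:zav}
Let $\cZ$ be a proper flat $\OO_K$-scheme whose generic fibre $Z$ has dimension $d$. Let $\nu:Z^\an_\et\to\cZ_1=\cZ\otimes\OO_C/p$ be the specialization map. Then $R^b\nu_*(\OO^+/p)$ is almost zero for $b>d$. For each $b$ and $\epsilon$, there is a finitely presented $\OO_{\cZ_1}$-module $G_b$ and a map $G_b\to R^b\nu_*(\OO^+/p)$ whose kernel and cokernel are killed by $p^\epsilon$.
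\end{thm}

\begin{thm}[Scholze]\label{thm:prim}
Let $g:Z\to Z'$ be a proper morphism of schemes of finite type over $C$, and let $\G$ be a constructible $\Fp$-sheaf on $Z$. On the \'etale site of $Z'^{\,\an}$, the map
$$(Rg_*\G)\otimes\OO^+/p\to Rg_*(\G\otimes\OO^+/p)$$
is an almost isomorphism on cohomology sheaves.
\end{thm}

For the rest of this section, fix a proper $\OO_K$-scheme $\X$, a perfect complex $\F$ on it, and an integer $q\ge\phi(\F_k)$. Let $X=\X_{\bar K}$. For any proper $Z\to X$, specialization gives a map of ringed spaces $(Z^\an,\OO^+)\to\X$. Let $\F^+$ be the pullback of $\F$. It is a perfect complex of $\OO^+$-modules, and we use the same symbol on the \'etale site. For a constructible $p$-power torsion sheaf $\G$ on $Z$, set
$$T(Z,\G)=R\Gamma(Z^\an_\et,\G\otimes_\Z\F^+).$$
By theorem \ref{thm:prim} and the projection formula, $T(X,Rg_*\G)\to T(Z,\G)$ is an almost isomorphism when $g:Z\to X$ is proper and $\G$ is an $\Fp$-sheaf.

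\begin{lemma}\label{lemma:key}
If $Z\to X$ is finite and $\dim Z=d$, then $H^iT(Z,\Fp)$ is almost zero for $i>d+q$.
\end{lemma}

\begin{proof}
After a finite extension of $K$, we may assume that $Z$ is defined over $K$. By Zariski's main theorem, it is then open in a finite $\X$-scheme. Its schematic closure $\cZ$ there is flat over $\OO_K$ and has generic fibre $Z$. We continue to write $\F$ for the pullback to $\cZ$ or $\cZ_1$.

We first observe that for a finitely presented $\OO_{\cZ_1}$-module $G$,
\begin{equation}\label{eq:serre}
H^a(\cZ_1,G\otimes\F^{(e)})=0\quad\text{for } a>q \text{ and } e\gg0.
\end{equation}
Indeed, $\OO_C/p$ is the union of the rings $\OO_{K'}/p$ with $K'/K$ finite, and it is flat over each of them. So $G$ comes from a coherent sheaf on some $\cZ\otimes\OO_{K'}/p$. That sheaf has a finite filtration whose quotients live on the special fibre. Now \eqref{eq:serre} follows from lemma \ref{lemma:phi} and flat base change.

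Fix $i>d+q$ and a small $\epsilon$. Choose $G_0,\ldots,G_d$ as in theorem \ref{thm:zav}, and choose $e$ so that \eqref{eq:serre} holds for all of them. The projection formula gives a spectral sequence
$$H^a(\cZ_1,R^b\nu_*(\OO^+/p)\otimes\F^{(e)})\Rightarrow H^{a+b}(Z^\an_\et,\nu^*\F^{(e)}),$$
where $\nu^*$ is the pullback to $\OO^+/p$-modules. Consider the finitely many terms with $a+b=i$. Those with $b>d$ are almost zero. Those with $0\le b\le d$ have $a>q$, so they are killed by $p^{2\epsilon}$. Therefore $H^i(\nu^*\F^{(e)})$ is killed by $p^\delta$, where $\delta=(2d+3)\epsilon$.

The map $x\mapsto x^{p^e}$ induces an isomorphism of sheaves of rings
$$\OO^+/p^{1/p^e}\cong\OO^+/p$$
on $Z^\an_\et$. It is injective because $\OO^+$ is integrally closed in $\OO$. It is surjective because, for a section $y$ of $\OO^+$, the equation $x^{p^2}-px=y$ defines a finite \'etale cover on which $y$ is a $p$th power mod $p$. This isomorphism carries the structure map from $\nu^{-1}\OO_{\cZ_1}$ to its composite with $Fr^e$. Hence
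$$\F^+\otimes\OO^+/p^{1/p^e}\cong\nu^*\F^{(e)},$$
and multiplication by $p^{\delta/p^e}$ on the left corresponds, up to a unit, to multiplication by $p^\delta$ on the right. So $H^i$ of the left side is killed by $p^{\delta/p^e}$.

Finally, $\OO^+/p$ has a filtration with $p^e$ quotients, each isomorphic to $\OO^+/p^{1/p^e}$. It follows that $H^iT(Z,\Fp)$ is killed by $(p^{\delta/p^e})^{p^e}$, and thus by $p^\delta$. This bound no longer involves $e$, and $\delta$ can be made arbitrarily small.
\end{proof}

\begin{prop}\label{prop:almost}
If $\G$ is a constructible $\Fp$-sheaf on $X$ whose support has dimension at most $d$, then $H^iT(X,\G)$ is almost zero for $i>d+q$.
\end{prop}

\begin{proof}
We use induction on $d$. After filtering $\G$, we can assume that it is the extension by zero of a local system on a normal connected locally closed subset $U$ of dimension $d$. Let $U'\to U$ be the \'etale cover corresponding to a Sylow $p$-subgroup of the monodromy group. Its degree is prime to $p$, so the local system is a summand of the direct image of its pullback. That pullback is an iterated extension of constant sheaves. So it suffices to treat $v_!\Fp$, where $v:U'\to X$ is the induced map.

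Factor $v$ as a dense open immersion $U'\subset Z$ followed by a finite map $\pi$. There is an exact sequence
$$0\to v_!\Fp\to\pi_*\Fp\to\G'\to0$$
in which the support of $\G'$ has dimension less than $d$. For $i>d+q$, the module $H^{i-1}T(X,\G')$ is almost zero by induction, and $H^iT(X,\pi_*\Fp)$ is almost zero by lemma \ref{lemma:key}.
\end{proof}

\begin{cor}\label{cor:rational}
Let $f:Y\to X$ be proper with $\dim Y=d$. Let $u:U\to Y$ be an open subset on which $f$ is quasi-finite, and let $\LL$ be a lisse sheaf of free $\Z_p$-modules on $U$. Set $T=R\varprojlim_m T(Y,u_!(\LL/p^m))$. Then $H^i(T)[1/p]=0$ for $i>d+q$.
\end{cor}

\begin{proof}
The complex $T$ is derived $p$-complete, and $T\otimes\Z/p=T(Y,u_!(\LL/p))$. Since $fu$ is quasi-finite, $Rf_*u_!(\LL/p)$ is a single sheaf, with support of dimension at most $d$. Let $H=H^i(T)$ with $i>d+q$. Then $H/pH\subseteq H^i(T\otimes\Z/p)$ is almost zero by the proposition. So $N=p^{1/2}H$ is contained in $pH=p^{1/2}N$, which gives $N=pN$. But $N$ is derived $p$-complete, being the image of an endomorphism of $H$. Hence $N=0$ by the derived Nakayama lemma.
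\end{proof}

\section{Higgs complexes}

We return to a perfect complex $\F$ on a complete complex variety $X$. A {\em Higgs datum} over $X$ will consist of the following.
\begin{enumerate}
\item A smooth connected projective variety $Y$ of dimension $d$, and a simple normal crossing divisor $D$ with complement $u:U\to Y$.
\item A morphism $f:Y\to X$ which is quasi-finite on $U$, and an effective divisor $B$ with support $D$ such that $-B$ is $f$-ample.
\item A polarizable variation of Hodge structure $V$ on $U$ with unipotent local monodromy along $D$.
\end{enumerate}
We call the datum {\em geometric} if $V=R^bh_*\Q$ for a smooth projective $h:W\to U$. The Hodge filtration extends to Deligne's canonical extension of $V\otimes\OO_U$, and the associated graded is a logarithmic Higgs bundle $(E,\theta)$. We put
$$\DR(E,\theta)=[E\to\Omega^1_Y(\log D)\otimes E\to\ldots\to\Omega^d_Y(\log D)\otimes E],$$
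starting in degree $0$, and
$$\HH^i(V)=H^i(Y,\DR(E,\theta)(-D)\otimes f^*\F).$$

In the geometric case $(E,\theta)$ is built from the algebraic Gauss-Manin connection. So it is defined over any field of definition of $Y$, $D$ and $h$, and it has a $p$-adic description.

\begin{thm}[Scholze, Diao-Lan-Liu-Zhu, Lan-Liu-Zhu]\label{thm:llz}
Suppose that $Y$, $D$ and $h$ are defined over a field $K$ as in the previous section. Let $\LL$ be $R^bh_*\Z_p$ modulo torsion, and assume that its geometric local monodromy along $D$ is unipotent. Let $\mu:Y^\an_\et\to Y^\an$ be the projection. Then, after trivializing $\Z_p(1)$,
$$\Big(R\varprojlim_m R\mu_*\big(u_!(\LL/p^m)\otimes_\Z\OO^+\big)\Big)[1/p]\cong\DR(E,\theta)(-D)^\an$$
in the derived category of $\OO_{Y^\an}$-modules.
\end{thm}

This is spread over three papers. By \cite[thm 8.8]{S1}, $\LL$ is de Rham and corresponds to the filtered Gauss-Manin connection. By \cite[3.2.7, 3.2.12, 3.4.21, \S 4.1]{DLLZ}, its logarithmic Higgs bundle is then $(E,\theta)$. The displayed isomorphism is the sheaf-level form of the comparison theorem with compact supports, proved in \cite[\S\S 3.2--3.5]{LLZ} on the way to the global one. These papers use the Kummer \'etale topology, which has the same cohomology as the \'etale topology for sheaves extended by zero from $U$.

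\begin{prop}\label{prop:one}
For a geometric Higgs datum, $\HH^i(V)=0$ for $i>d+\phi_{\min}(\F)$.
\end{prop}

\begin{proof}
Choose a model over $A$ and a point $s$ of residue characteristic $p>0$, and put $q=\phi(\F_s)$. Let $K_0\subset\C$ be a finitely generated field containing $A$, over which $Y$, the components of $D$, $f$ and $h$ are defined. There is a discrete valuation ring with fraction field $K_0$ which dominates the local ring $A_s$ \cite[II, 7.1.7]{EGA}. It is dominated in turn by a complete discrete valuation ring $\OO_K$ with perfect residue field $k$. Base change the model to $\OO_K$, and the Higgs datum to $K$. We have $\phi(\F_k)=q$ by lemma \ref{lemma:phi}. Note that we have not extended $Y$, $D$ or $h$ over $\OO_K$.

Tensor the isomorphism of theorem \ref{thm:llz} with $\F^+$ and take cohomology. Since $\F^+$ is perfect, tensoring with it commutes with $R\mu_*$ and $R\varprojlim$. Since $Y^\an$ is quasi-compact and quasi-separated, cohomology commutes with inverting $p$. Using GAGA on the right side, we obtain
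$$H^i(T)[1/p]\cong H^i(Y_C,\DR(E,\theta)(-D)\otimes f^*\F),$$
where $T$ is the complex of corollary \ref{cor:rational}. So this group vanishes for $i>d+q$. Both it and $\HH^i(V)$ arise from the same $K_0$-vector space by extension of scalars.
\end{proof}

For a general variation, we use the Higgs-de Rham flow instead. The bundle $(E,\theta)$ is a semistable system of Hodge bundles with vanishing Chern classes \cite[\S 1]{A3}. The following theorem is assembled in \cite[\S 2]{A3} from \cite{OV,Sc,LSZ} and work of Langer; for the local freeness of the terms, see \cite{La}.

\begin{thm}[Ogus-Vologodsky, Schepler, Lan-Sheng-Zuo, Langer]\label{thm:flow}
Let $(Y,D)$ be a smooth projective simple normal crossing pair of dimension $d$ over $\bar{\mathbb F}_p$ which lifts mod $p^2$. Let $(E_0,\theta_0)$ be a semistable system of logarithmic Hodge bundles with vanishing Chern classes and rank less than $p-d$. Then there are logarithmic Higgs bundles $(E_e,\theta_e)$, and flat logarithmic bundles $(P_e,\nabla_e)$ with nilpotent residues, for $e\ge0$, such that:
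\begin{enumerate}
\item $Fr_*\DR(P_e,\nabla_e)\cong\DR(E_e,\theta_e)$ in the derived category of $\OO_Y$-modules;
\item $P_e$ has a Griffiths transverse filtration by subbundles, with associated graded $(E_{e+1},\theta_{e+1})$;
\item the $(E_e,\theta_e)$ fall into finitely many isomorphism classes.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:general}
Given a Higgs datum and a model of $(X,\F)$ over $A$, there is a dense open $S\subseteq\Spec A$ such that $\HH^i(V)=0$ whenever $i>d+\phi(\F_s)$ for some closed point $s\in S$.
\end{prop}

\begin{proof}
Spread out $Y$, $D$, $B$, $f$ and $(E,\theta)$ over a finitely generated ring $A'\supseteq A$ which is smooth over $\Z$. After localizing $A'$, we can assume that on every geometric closed fibre the hypotheses of theorem \ref{thm:flow} hold, $-B$ is $f$-ample, and $\HH^i$ has the same dimension as over $\C$. The image of $\Spec A'$ contains a dense open $S\subseteq\Spec A$, and closed points of $S$ lift to closed points. By lemma \ref{lemma:phi}, it is enough to prove the vanishing on one such fibre, with $q$ the amplitude of $\F$ there. We drop the subscript for the fibre.

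Let $\Delta$ and $\Delta'$ be divisors supported on $D$ with $\lceil\Delta'/p\rceil=\Delta$, and let $\cP$ be a perfect complex on $Y$. We claim that
\begin{equation}\label{eq:boot}
h^i(\DR(E_e,\theta_e)(-\Delta)\otimes\cP)\le h^i(\DR(E_{e+1},\theta_{e+1})(-\Delta')\otimes\cP^{(1)}).
\end{equation}
By the projection formula, $\DR(E_e,\theta_e)(-\Delta)\cong Fr_*\DR(P_e(-p\Delta))$. We pass from $p\Delta$ down to $\Delta'$ by removing one component of $D$ at a time. At each step the new coefficient is prime to $p$, so the residue along that component is invertible. Hence $\DR(P_e(-p\Delta))\to\DR(P_e(-\Delta'))$ is a quasi-isomorphism \cite[2.9, 2.10]{EV}; this use of it goes back to Hara \cite{Ha}. The complex $Fr_*\DR(P_e(-\Delta'))$ has a finite $\OO_Y$-linear filtration with associated graded $Fr_*(\DR(E_{e+1},\theta_{e+1})(-\Delta'))$. Tensoring with $\cP$ and applying the projection formula again proves \eqref{eq:boot}.

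Since there are only finitely many $E_e$, we can choose $m>0$ so that the sheaves $\Omega_Y^a(\log D)\otimes E_e(-mB)$ have no higher direct images under $f$. Their direct images $\E_{a,e}$ form a finite set of coherent sheaves on $X$. Take $r\gg0$ and put $\Delta_e=\lceil mB/p^{r-e}\rceil$ for $0\le e\le r$. Then $\Delta_0=D$, $\Delta_r=mB$, and $\lceil\Delta_{e+1}/p\rceil=\Delta_e$. Applying \eqref{eq:boot} $r$ times gives
\begin{align*}
\dim\HH^i(V)&\le h^i(\DR(E_r,\theta_r)(-mB)\otimes f^*\F^{(r)})\\
&\le\sum_{a=0}^d h^{i-a}(X,\E_{a,r}\otimes\F^{(r)}).
\end{align*}
The last sum is zero for $i>d+q$ and $r\gg0$.
\end{proof}

\section{Vanishing for Hodge modules}

Let $\MHM(X)$ be the category of mixed Hodge modules on the complete variety $X$. We recall some facts from Saito \cite{Sa1,Sa2}.
\begin{enumerate}
\item There is a triangulated functor $\GrDR=\bigoplus_kGr^F_k\DR$ from $D^b\MHM(X)$ to $D^b_{coh}(\OO_X)$. It commutes with proper direct images and takes modules to complexes in degrees $\le0$. Tate twists only shift the index $k$.
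\item $\GrDR(\Q_X)=\bigoplus_j\dB_X^j[-j]$. Likewise, the direct image of $\Q_{X-Z}$ gives $\bigoplus_j\dB_X^j(\log Z)[-j]$.
\item For a Higgs datum, $\GrDR(u_!V[d])=\DR(E,\theta)(-D)[d]$ \cite[3.11]{Sa1}.
\item Every module has finite length. A simple module is the intermediate extension of $V[d]$, where $V$ is a polarizable variation with quasi-unipotent local monodromy on a smooth connected locally closed subset of dimension $d$.
\end{enumerate}

A simple module is {\em of geometric origin}, or just geometric, if it is a summand of a Tate twist of $\cH^bg_*\Q_W$ for some $g:W\to X$ with $W$ smooth and projective. A complex is geometric if all the simple constituents of its cohomology are. Geometric complexes form a triangulated subcategory, closed under summands and duality.

\begin{lemma}\label{lemma:geom}
For any morphism of varieties $g:W\to X$, the complexes $g_!\Q_W$ and $g_*\Q_W$ are geometric. If a simple geometric module is the intermediate extension of $V[d]$ from $U$, then after shrinking $U$ and twisting, $V$ is a summand of $R^bh_*\Q$ for a smooth projective morphism $h$ to $U$.
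\end{lemma}

\begin{proof}
We use induction on $\dim W$. By excision, the claim for $g_!$ depends only on a dense open subset of $W$. Since $X$ is complete, we can therefore assume that $W$ is smooth and projective, and apply the decomposition theorem. The claim for $g_*$ follows by duality when $W$ is smooth, and then in general from the Mayer-Vietoris triangle of a resolution.

Now let $M$ be a simple summand of $\cH^bg_*\Q_W$ with support $Z$, where $W$ is smooth and projective. By the decomposition theorem and base change, $M$ is a summand of a shift of $g_*\Q_{g^{-1}Z}$. So by the first part it is geometric as a module on $Z$. The second statement now follows from generic smoothness.
\end{proof}

\begin{lemma}\label{lemma:dev}
Let $q$ be an integer. Suppose that $\HH^i(V)=0$ for $i>d+q$ for all Higgs data over $X$. Then $H^i(X,\GrDR(M)\otimes\F)=0$ for $i>q$ and all $M\in\MHM(X)$. The same holds with ``geometric'' added to both the hypothesis and the conclusion.
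\end{lemma}

\begin{proof}
We use induction on the dimension of the support, and we can assume that $M$ is simple. Then it is the intermediate extension of some $V_0[d]$ from a smooth connected affine $\iota:U_0\to X$. Since $\iota$ is affine, there is an exact sequence of modules
$$0\to N\to\iota_!V_0[d]\to M\to0,$$
where $N$ has smaller support. In the geometric case, we arrange by lemma \ref{lemma:geom} that $V_0$ is a summand of $V_1=R^bh_*\Q$. By Deligne's decomposition, $\iota_!V_1$ is a summand of a shift of $(\iota h)_!\Q$, so $N$ is geometric. In the general case we put $V_1=V_0$. Either way, the induction hypothesis applies to $N$, and it remains to prove the vanishing for $\iota_!V_1[d]$.

The monodromy group of $V_1$ is a finitely generated linear group. So it has a subgroup of finite index in which every quasi-unipotent element is unipotent \cite[6.11]{R}. Let $\pi:U\to U_0$ be the corresponding finite \'etale cover, and let $V=\pi^*V_1$. Then $V_1$ is a summand of $\pi_*V$.

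Factor $\iota\pi$ as a dense open immersion $U\subset Z$ followed by a finite map $Z\to X$. By Chow's lemma in the form \cite[5.7.14]{RG} and resolution of singularities, there is an ideal with zero set $Z-U$ whose blow up $Y$ is smooth and projective, and such that $D=Y-U$ has simple normal crossings. Let $B$ be the exceptional divisor and $f:Y\to X$ the induced map. This is a Higgs datum, and it is geometric in the geometric case. Since $\iota_!\pi_*V=f_*u_!V$, we get
$$H^i(X,\GrDR(\iota_!\pi_*V[d])\otimes\F)=\HH^{i+d}(V),$$
which vanishes for $i>q$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\F$ be a nonzero perfect complex on a complete complex variety $X$. Let $M$ denote an object of $D^b\MHM(X)$ with $\cH^kM=0$ for $k>0$.
\begin{enumerate}
\item If $M$ is of geometric origin, then
$$H^i(X,\GrDR(M)\otimes\F)=0\quad\text{for } i>\phi_{\min}(\F).$$
\item For every model of $(X,\F)$ over $A$, there is a dense open $S\subseteq\Spec A$ such that, for every closed point $s\in S$ and every $M$,
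$$H^i(X,\GrDR(M)\otimes\F)=0\quad\text{for } i>\phi(\F_s).$$
In particular, this holds for $i>\phi(\F)$.
\end{enumerate}
\end{thm}

\begin{proof}
By truncation we can assume that $M$ is a module. Then (1) follows from proposition \ref{prop:one} and lemma \ref{lemma:dev}.

For (2), consider the integers $i$ such that $H^i(X,\GrDR(M)\otimes\F)\ne0$ for some module $M$. There are some, as one sees from modules supported at a point. They are bounded above, because $\GrDR(M)$ lies in degrees $\le0$. Let $\alpha$ be the largest. By lemma \ref{lemma:dev} with $q=\alpha-1$, there is a Higgs datum with $\HH^i(V)\ne0$ for some $i\ge d+\alpha$. Let $S$ be the open set that proposition \ref{prop:general} attaches to this one datum. Then $\phi(\F_s)\ge\alpha$ for every closed $s\in S$, which is the assertion. The last statement holds because a dense set of closed points meets $S$.
\end{proof}

\begin{cor}\label{cor:dubois}
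Let $n=\dim X$. Then $H^i(X,\dB_X^j\otimes\F)=0$ for $i+j>n+\phi_{\min}(\F)$. If $Z\subset X$ is closed, nowhere dense, and locally the zero set of $c\ge1$ functions, then
$$H^i(X,\dB_X^j(\log Z)\otimes\F)=0\quad\text{for } i+j>n+c-1+\phi_{\min}(\F).$$
\end{cor}

\begin{proof}
The complex $\Q_X[n]$ has cohomology modules only in degrees $\le0$. Locally on $X$, the complement of $Z$ is covered by $c$ affine open sets. So by Artin's vanishing theorem, the direct image of $\Q_{X-Z}[n]$ has cohomology modules only in degrees $\le c-1$. Both complexes are geometric by lemma \ref{lemma:geom}.
\end{proof}

The term $c-1$ cannot be dropped. Let $Z$ be a point on a smooth projective $X$ with $n\ge2$, and let $L$ be an ample line bundle. The residue sequence on the blow up of $Z$ gives $H^{n-1}(X,\dB_X^n(\log Z)\otimes L)=\C$. So the logarithmic statement in the last corollary of \cite{A2} should be read with $c=1$.

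\begin{cor}
If $g:W\to X$ is a morphism from a smooth projective variety, then $H^i(X,R^bg_*\omega_W\otimes\F)=0$ for all $b$ and all $i>\phi_{\min}(\F)$. If $X$ is irreducible with intersection complex $IC_X$, then $H^i(X,\GrDR(IC_X)\otimes\F)=0$ for $i>\phi_{\min}(\F)$.
\end{cor}

\begin{proof}
The sheaf $R^bg_*\omega_W$ is a graded piece of $\GrDR(\cH^bg_*\Q_W[\dim W])$. The module $IC_X$ is a summand of $\cH^0g_*\Q_W[\dim W]$ when $g$ is a projective resolution.
\end{proof}

The bound in theorem \ref{thm:main} is attained for every nonzero vector bundle $\F$ on $\PP^n$. By \cite[\S 5]{A1}, $\phi_{old}(\F)$ is the largest $i$ such that $H^i(\F(m))\ne0$ for some $-n-1\le m\le0$. Each of these $\OO(m)$ is $\Omega^n(\log D)$ for a union $D$ of coordinate hyperplanes. So corollary \ref{cor:dubois} shows that $\phi_{\min}(\F)=\phi_{old}(\F)$, and that there is nonzero cohomology in this degree.

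When $\F$ is an ample line bundle, theorem \ref{thm:main} is Saito's vanishing theorem \cite[2.33]{Sa1}, and the two corollaries contain the theorems of Navarro Aznar \cite[chap. V]{GNPP} and Koll\'ar \cite{Ko}. We do not know whether part (1) holds for all mixed Hodge modules. Geometric origin is used only in theorem \ref{thm:llz}, to produce a $p$-adic local system with the given Higgs complex. For a general variation, the existence of such a local system is a logarithmic form of Faltings' question about the image of the $p$-adic Simpson correspondence \cite{F}.

\end{document}
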